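\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}[section]

\def\ex{\operatorname{ex}}

\begin{document}

\title{On handlebodies and Mader's theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study Linial's extremal problem for manifolds with boundary. We prove that $O(n^2)$ triangles on $n$ vertices force a triangulation of any given compact connected surface with non-empty boundary. Together with the known results on closed surfaces, this determines the order of magnitude of the Tur\'an number of every compact connected surface. More generally, for $2\leq d\leq 4$ a compact connected PL $d$-manifold has Tur\'an number $O(n^d)$ if and only if it is a ball with $1$-handles attached. In all higher dimensions we prove the same characterization up to a power of $\ln n$.
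\end{abstract}

\section{Introduction}

A theorem of Mader \cite{Ma} says that a large constant average degree forces a subdivision of any given graph. A subdivision is the same as a homeomorphic copy, so the question behind this theorem makes sense in every dimension. A {\it $d$-complex} is a non-empty finite family $H$ of $(d+1)$-element sets, called {\it facets}. We identify it with the simplicial complex whose faces are the non-empty subsets of the facets. The $d$-element faces are called {\it ridges}. We write $|H|$ for the number of facets and $r(H)$ for the number of ridges.

Throughout the paper $d\geq 2$, and manifolds are compact, connected and piecewise linear (PL). They may have boundary. A {\it copy} of a $d$-manifold $M$ in $H$ is a subfamily of $H$ which is PL homeomorphic to $M$. For $d\leq 3$ this is the same as being homeomorphic to $M$. The {\it Tur\'an number} $\ex(n,M)$ is the largest number of facets in a $d$-complex on $n$ vertices with no copy of $M$. The problem of finding its order of magnitude goes back to Linial (see \cite{KPTZ,Sa}).

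For closed surfaces the answer is $n^{5/2}$. This was proved by Brown, Erd\H{o}s and S\'os \cite{BES} for the sphere, by Kupavskii, Polyanskii, Tomon and Zakharov \cite{KPTZ} for orientable surfaces and by Sankar \cite{Sa} for non-orientable ones. Upper bounds for arbitrary complexes are given in \cite{KLNS,LNY}. Since there are at most $\binom nd$ ridges, the true analogue of Mader's theorem would be a bound of order $n^d$. Closed surfaces show that such a bound can fail, and this leaves the following case of Linial's problem.

\begin{problem}\label{prob} Which $d$-manifolds $M$ satisfy $\ex(n,M)=O(n^d)$?
\end{problem}

The first candidates are the cylinder and the M\"obius strip. It follows from \cite{KPTZ} that $n^{2+o(1)}$ triangles force a cylinder. Tomon \cite{To} proved the same for the M\"obius strip and obtained similar results for cyclic arrangements of facets in higher dimensions. Both papers also control the size of the copy. The best known arrangements of this kind are the tight cycles. Improving on Sudakov and Tomon \cite{ST}, Letzter \cite{Le} showed that $O(n^d(\ln n)^5)$ facets force a tight cycle. On the other hand B.~Janzer \cite{Ja} constructed complexes with $\Omega(n^d\ln n/\ln\ln n)$ facets and no tight cycle. Our first theorem shows that no extra factor is needed if every triangulation is allowed.

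\begin{theorem}[Surfaces with boundary]\label{surf} There is an absolute constant $C$ with the following property. Let $M$ be a surface with non-empty boundary which is not a disc, and let $\beta=1-\chi(M)$. Then
$$\binom{n-1}{2}\leq\ex(n,M)\leq C\beta n^2.$$
\end{theorem}

A {\it handlebody of genus $\beta$} is a manifold obtained from the $d$-ball by attaching $\beta$ handles of index one. It need not be orientable. For $d=2$ the handlebodies are exactly the surfaces with non-empty boundary, and $\beta=1-\chi$. For $d\geq 3$ a handlebody is determined by its genus and by whether it is orientable. The upper bound in Theorem \ref{surf} is a special case of the next statement which, like Mader's theorem, assumes only a large average degree.

\begin{theorem}[Mader's theorem for handlebodies]\label{mader} There is an absolute constant $C$ with the following property. Let $d\in\{2,3,4\}$ and let $M$ be a $d$-dimensional handlebody of genus $\beta\geq 1$. Then every $d$-complex $H$ on $n$ vertices with $|H|\geq C\beta\, r(H)$ contains a copy of $M$ with at most $C\beta\ln n$ facets.
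\end{theorem}

In every dimension, handlebodies are separated from all other manifolds by a power of $n$.

\begin{theorem}\label{alld} Let $M$ be a $d$-dimensional handlebody of positive genus. Then
$$\binom{n-1}{d}\leq\ex(n,M)=O\bigl(n^d(\ln n)^{d-1}\bigr).$$
\end{theorem}

\begin{theorem}\label{conv} If the $d$-manifold $M$ is not a handlebody then $\ex(n,M)=\Omega(n^{d+1/g})$, where $g=6(d+|\chi(M)|)$.
\end{theorem}

A single facet is a ball, so Theorems \ref{mader} and \ref{conv} solve Problem \ref{prob} for $d\leq 4$: the answer is precisely the handlebodies. For $d\geq 5$ we do not know whether the logarithmic factor in Theorem \ref{alld} can be removed.

Our main tool is a random labeling of the vertices of a graph in which most edges have equal labels at their ends, and vertices with equal labels are joined through a given random set. It is closely related to \cite[Lemma 3.1]{KPTZ}, which says that the ends of all but linearly many edges are likely to be joined through a random set. That lemma, applied in the three links of one triangle, already gives a quadratic bound for the M\"obius strip. The advantage of labels is that equality is transitive. This lets us bypass vertices as well as edges, and so control the topological type. Tur\'an numbers of $2$-complexes are also the subject of the very recent preprint \cite{Co}. We have seen only a small part of it and cannot exclude an overlap with the case $d=2$.

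\section{Basics of Random Labeling}

Let $L$ be a graph whose vertices are linearly ordered, and let $U\subseteq V(L)$. For $u\notin U$ and $j\geq 1$ let $R_j(u)$ be the set of vertices of $U$ which can be reached from $u$ by a path of length at most $j$ with all vertices except $u$ in $U$. The {\it label} $\lambda_j(u)$ is the largest element of $R_j(u)$. If this set is empty we put $\lambda_j(u)=-\infty$. A {\it $p$-random} set contains each vertex independently with probability $p$.

The first lemma is a sampling argument in the spirit of Karger, Klein and Tarjan \cite{KKT}.

\begin{lemma}\label{record} Let $U$ be $p$-random and fix $u$ and $j$. Say that a neighbour $v$ of $u$ beats $u$ if $u,v\notin U$ and either $\lambda_j(v)>\lambda_{j+1}(u)$ or $\lambda_{j+1}(u)=-\infty$. Then the expected number of neighbours which beat $u$ is at most $1/p$.
\end{lemma}

\begin{proof} Let $N$ be the set of neighbours of $u$. We condition on $U\setminus N$ and we may assume that $u\notin U$. For $v\in N$ let $\pi(v)$ be the largest vertex which can be reached from $v$ by a path of length between $0$ and $j$ with all vertices except $v$ in $U\setminus N$. The function $\pi$ is determined by the conditioning. Clearly $\pi(v)\leq\lambda_{j+1}(u)$ for all $v\in N\cap U$.

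We claim that $\pi(v)>\lambda_{j+1}(u)$ if $v$ beats $u$. This is trivial if $\lambda_{j+1}(u)=-\infty$. Otherwise take a path which shows that $\lambda_j(v)\in R_j(v)$. If one of its vertices other than $v$ were in $N$ then $\lambda_j(v)$ would belong to $R_{j+1}(u)$, which is impossible. Hence $\pi(v)\geq\lambda_j(v)>\lambda_{j+1}(u)$.

List $N$ in non-increasing order of $\pi$. The vertices which beat $u$ come before all members of $U$ in this list. Their expected number is thus at most $\sum_{i\geq 1}(1-p)^i\leq 1/p$.
\end{proof}

Next we choose the order and the radius at random. This device and the telescoping estimate that goes with it come from metric decompositions \cite{CKR,FRT}. Call an edge $uv$ {\it intact} if $u,v\notin U$ and $\lambda_j(u)=\lambda_j(v)\neq-\infty$.

\begin{lemma}[Labeling]\label{label} Let $L$ have at most $n$ vertices. Choose independently a $p$-random set $U$, a uniformly random order of $V(L)$ and a uniformly random $j\in\{1,\dots,J\}$. Then the expected number of edges which are not intact is at most
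$$\frac{|V(L)|}{p}+2|E(L)|\Bigl(p+\frac{\ln n}{J}\Bigr).$$
\end{lemma}

\begin{proof} Call $u$ steady if $u\notin U$ and $\lambda_j(u)=\lambda_{j+1}(u)$. Fix $U$ and $u\notin U$. If $R_1(u)$ is empty then so are all the $R_i(u)$, and $u$ is steady. Otherwise, using $1-z\leq-\ln z$, the probability that $u$ is not steady is
$$\frac1J\sum_{i=1}^J\Bigl(1-\frac{|R_i(u)|}{|R_{i+1}(u)|}\Bigr)\leq\frac1J\sum_{i=1}^J\bigl(\ln|R_{i+1}(u)|-\ln|R_i(u)|\bigr)\leq\frac{\ln n}{J}.$$
So the second term of the bound accounts for the edges with an end that is not steady. If both ends of an edge are steady and the edge is not intact then one end beats the other. By Lemma \ref{record} the first term accounts for these edges.
\end{proof}

We now return to complexes. We write $X+u$ and $X-u$ for $X\cup\{u\}$ and $X\setminus\{u\}$. A {\it hinge} of a $d$-complex $H$ is a face $P$ with $d-1$ elements. Its {\it link} $L_H(P)$ is the graph whose vertices are the $u$ for which $P+u$ is a ridge and whose edges are the pairs $uv$ for which $P+u+v$ is a facet.

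\begin{definition}[Fan] Let $P$ be a $(d-1)$-element set, let $\ell\geq 2$ and let $u=w_0,w_1,\dots,w_\ell=v$ be distinct vertices outside $P$. The facets $P+w_{i-1}+w_i$ $(1\leq i\leq\ell)$ form a fan from $u$ to $v$ around $P$. Its ends are $P+u$ and $P+v$ and its inner vertices are $w_1,\dots,w_{\ell-1}$.
\end{definition}

Since $\ell\geq 2$, {\it a face of a fan which has no inner vertex is contained in one of the two ends}. We will use this repeatedly. A {\it request} in a complex $H'$ is a triple $(P,u,v)$ such that $u$ and $v$ are distinct vertices at distance at most $8$ in $L_{H'}(P)$. It is {\it served} by any fan from $u$ to $v$ around $P$.

\begin{lemma}[Fan lemma]\label{fan} For every $d$ there is a constant $A\geq 2$ with the following property. Let $k$ be a positive integer and let $H$ be a $d$-complex on at most $n$ vertices with $|H|\geq Ak\,r(H)$. Then there is $H'\subseteq H$ with $|H'|\geq|H|/2$ such that the following holds for every set $W$ of at most $k$ vertices. Any list of at most $k$ requests in $H'$ can be served by fans in $H$, each with at most $A\ln n$ facets, whose sets of inner vertices are disjoint from each other and from $W$.
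\end{lemma}

\begin{proof} Let $D=\binom{d+1}{2}$, $A=2^{14}dD$, $q=256Dk$ and $J=\lceil 256D\ln n\rceil$. Put every vertex independently and uniformly into one of the classes $U_1,\dots,U_q$. Choose a random order of the vertices and a random $j\leq J$. We say that a facet $\tau$ is bad for $i$ if, for some pair $u,v\in\tau$, the edge $uv$ of $L_H(\tau-u-v)$ is not intact with respect to $U_i$.

The links of all the hinges have together $d\,r(H)$ vertices and $D|H|$ edges. By Lemma \ref{label} the expected number of facets which are bad for a given $i$ is at most
$$qd\,r(H)+2D|H|\Bigl(\frac1q+\frac{\ln n}{J}\Bigr)\leq\frac{|H|}{64}+\frac{|H|}{64}=\frac{|H|}{32}.$$
Fix an outcome in which there are at most $q|H|/32$ pairs $(\tau,i)$ with $\tau$ bad for $i$. Let $H'$ consist of the facets which are bad for at most $q/16$ indices. Then $|H'|\geq|H|/2$.

Let $(P,u,v)$ be a request in $H'$ and take a path of length at most $8$ from $u$ to $v$ in $L_{H'}(P)$. There are at least $q/2$ indices $i$ for which all its edges are intact in $L_H(P)$. For such an $i$ the vertices $u$ and $v$ lie outside $U_i$ and have the same label, which is a vertex of $U_i$. Hence $L_H(P)$ has a path from $u$ to $v$ of length between $2$ and $2J\leq A\ln n$ with all inner vertices in $U_i$. This path gives a fan which serves the request. As $q/2\geq 2k$, we can greedily choose different classes for different requests while avoiding the classes that meet $W$.
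\end{proof}

A {\it $d$-tree} is a $d$-complex whose facets can be ordered so that each one after the first consists of a new vertex and a ridge of an earlier facet.

\begin{lemma}\label{tree} If $|H|\geq k\,r(H)$ then $H$ contains every $d$-tree with at most $k$ vertices.
\end{lemma}

\begin{proof} As long as some ridge lies in fewer than $k$ facets, delete these facets. Fewer than $k\,r(H)$ facets are deleted in total. In the remaining complex every ridge lies in at least $k$ facets, so the $d$-tree can be embedded one vertex at a time.
\end{proof}

Note that Lemma \ref{tree} applies to the complex $H'$ of Lemma \ref{fan}. All our copies will be made by embedding a $d$-tree, keeping a few of its facets and adding fans. We start with surfaces.

\medskip

\noindent{\it Proof of Theorem \ref{mader} for $d=2$.}~~The surface $M$ is a disc with $\beta$ bands attached along $2\beta$ disjoint boundary arcs. It is determined by the cyclic order of the arcs, by their pairing and by which bands are twisted.

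Let $k=4\beta+2$ and let $H'$ be given by Lemma \ref{fan}. Consider the tree formed by $\beta$ paths $c,x_i,u_i,v_i,y_i$ which have only $c$ in common. The cone over it with a new apex $a$ is a $2$-tree on $k$ vertices. We embed it in $H'$ and let $W$ be its vertex set.

We let the edges $x_iu_i$ and $v_iy_i$ represent the two arcs of the $i$-th band, and we list these $2\beta$ edges in the order of the arcs. We direct $x_iu_i$ from $x_i$ to $u_i$. We direct $v_iy_i$ from $v_i$ to $y_i$ if the $i$-th band is twisted and from $y_i$ to $v_i$ if it is not. Now we ask for the following fans:
\begin{enumerate}
\item a fan around $a$ from the head of each listed edge, except the last, to the tail of the next one;
\item for each $i$, a fan around $u_i$ from $x_i$ to $v_i$ and a fan around $v_i$ from $u_i$ to $y_i$.
\end{enumerate}
These are $4\beta-1$ requests in $H'$. Indeed the tree has diameter at most $8$, and in the second case the two vertices have the common neighbour $a$ in the link. We serve the requests by Lemma \ref{fan}.

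The fans of the first kind and the triangles $ax_iu_i$, $av_iy_i$ form the cone with apex $a$ over a path. This cone is a disc $\Delta$. Its boundary passes through the listed edges in the given order and in the given directions. No edge $u_iv_i$ belongs to $\Delta$.

The two fans of the second kind with index $i$ meet exactly in the edge $u_iv_i$. They form a disc $B_i$ with boundary cycle $x_i,u_i,\dots,y_i,v_i,\dots,x_i$. The discs $B_i$ are pairwise disjoint, and $B_i\cap\Delta$ consists of the two disjoint edges $x_iu_i$ and $v_iy_i$. So $B_i$ is a band attached to $\Delta$. Comparing the two boundary cycles, we see that it is untwisted exactly if $v_iy_i$ was directed from $y_i$ to $v_i$. Thus $\Delta\cup B_1\cup\dots\cup B_\beta$ is a copy of $M$. It has $O(\beta\ln n)$ facets. \hfill$\square$

\medskip

\noindent{\it Proof of Theorem \ref{surf}.}~~The upper bound follows from the above and $r(H)\leq\binom n2$. For the lower bound take all triples which contain a fixed vertex. Every subfamily is a cone and so it is contractible, while $M$ is not. \hfill$\square$

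\medskip

\noindent{\bf Remark:}~The linear dependence on $\beta$ cannot be improved in general. Let $M$ be the sphere with $\beta+1$ holes. Every triangulation of $M$ has at least $3\beta+3$ vertices. By Wilson's theorem \cite{Wi} all but $o(n^2)$ pairs of an $n$-element set can be covered by blocks of size $3\beta+2$ such that no pair is in two blocks. Take all triples which lie in a block. A connected surface made of these triples stays inside one block, and so $\ex(n,M)\geq(\beta-o(1))\binom n2$.

\section{Strips and Gluing}\label{strips}

We need some standard PL topology \cite[Chapters 3 and 6]{RS}. Let $K$ be a triangulated PL $d$-manifold. A face is {\it interior} if it is not contained in the boundary. The cells dual to the interior faces form a connected cell complex $S(K)$. It has a vertex for each facet, an edge for each interior ridge, a polygon for each interior hinge, and so on. The manifold $K$ is PL homeomorphic to a regular neighbourhood of $S(K)$. Collapsing a complex does not change the PL type of its regular neighbourhood. A regular neighbourhood of a connected graph with first Betti number $\beta$ is a handlebody of genus $\beta$.

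\begin{definition}[Strips] Consider a sequence $e_0,\tau_1,e_1,\dots,\tau_m,e_m$ in which $|e_i|=d$ and $\tau_i=e_{i-1}\cup e_i$ has $d+1$ elements. It is an open strip with ends $e_0,e_m$ if for each $i$ the vertex of $e_i\setminus e_{i-1}$ belongs to none of $e_0,\dots,e_{i-1}$. It is a closed strip if $e_m=e_0$ and, when these two terms are identified, the terms which contain any given face form a proper arc of the resulting cycle. In both cases we identify the strip with the complex $\{\tau_1,\dots,\tau_m\}$.
\end{definition}

Here a proper arc is a set of cyclically consecutive terms which omits at least one term. In an open strip the terms containing a given vertex form an interval, and hence so do the terms containing a given face. Each facet is glued to the union of the earlier ones along a single boundary ridge, so an open strip is a ball. Fans are open strips. Suppose that two open strips have the same ends $f$ and $f'$, that $f\cap f'=\emptyset$ and that each common face lies in $f$ or in $f'$. Then the two strips together form a closed strip.

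\begin{lemma}\label{closed} A closed strip is a handlebody of genus one. Its interior ridges are the sets $e_i$.
\end{lemma}

\begin{proof} Let $z$ be a vertex and let $\tau_a,\dots,\tau_b$ be the facets in its arc. For every other vertex $y$ the terms containing $\{y,z\}$ form an interval of this arc. So for $a\leq i<b$ the vertex of $\tau_{i+1}\setminus e_i$ is in none of $\tau_a,\dots,\tau_i$. Moreover $e_i$ lies only in $\tau_i$ and $\tau_{i+1}$, because it differs from $e_{i-1}$ and $e_{i+1}$. Thus the link of $z$ is built by gluing simplices one by one along single boundary faces of codimension one. It is a ball, and the strip is a PL manifold.

A ridge of $\tau_i$ other than $e_{i-1}$ and $e_i$ lies in no other term, so it is on the boundary. Let $Q$ be a face with fewer than $d$ vertices and let $\tau_i$ be the first facet in its arc. At least two ridges of $\tau_i$ contain $Q$ and neither is $e_{i-1}$. Hence one of them is on the boundary, and so is $Q$. It follows that the dual complex is a cycle.
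\end{proof}

The next two lemmas let us choose the orientability and the genus.

\begin{lemma}[Switching]\label{switch} Let $\tau=P+a+b$ be a facet and let $f$ be a ridge of $\tau$ which contains $a$ and $b$. Let $K_a$ be a closed strip in which $f,\tau$ are followed by a fan from $a$ to $y$ around $P$. Let $K_b$ be a closed strip obtained from it by replacing this fan with a fan from $b$ to $y$ around $P$. Then exactly one of $K_a$ and $K_b$ is orientable.
\end{lemma}

\begin{proof} The union of $\tau$ and the fan is the join of $P$ with a path. This path is $b,a,\dots,y$ in $K_a$ and $a,b,\dots,y$ in $K_b$. So there is a PL homeomorphism between the two unions which is the identity on $P+y$ and acts on $f$ by exchanging $a$ and $b$. Consequently, an orientation carried from $f$ to $P+y$ arrives with opposite signs in the two cases. The rest of the way around is the same in both strips.
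\end{proof}

Fix an open strip $B$ with $\beta$ facets. It is a $d$-tree with $d+\beta$ vertices. Each of its facets has a ridge which lies in no other facet, so we can fix distinct boundary ridges $s_1,\dots,s_\beta$ of $B$.

\begin{lemma}[Gluing]\label{glue} Let $K_1,\dots,K_\beta$ be closed strips such that $s_t$ is a boundary ridge of $K_t$. Assume that the vertices of $K_t$ outside $s_t$ belong neither to $B$ nor to any other $K_{t'}$. Then $B\cup K_1\cup\dots\cup K_\beta$ is a handlebody of genus $\beta$. It is orientable if and only if every $K_t$ is.
\end{lemma}

\begin{proof} The strip $K_t$ meets $B\cup K_1\cup\dots\cup K_{t-1}$ exactly in the simplex $s_t$, which is on the boundary of both. So each step is a boundary connected sum with a handlebody of genus one.
\end{proof}

It remains to find closed strips. The point of the following lemma is that the arc condition has to be checked only on the ridges.

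\begin{lemma}[Joining by fans]\label{join} Let $e_0,e_1,\dots,e_m=e_0$ be a cyclic sequence of $d$-element sets with $|e_{i-1}\cup e_i|=d+1$. Assume that
\begin{enumerate}
\item for every non-empty set, the $e_i$ which contain it form a (possibly empty) proper arc;
\item every subset of $e_0\cup e_1$ which lies in some $e_i$ lies in $e_0$ or in $e_1$.
\end{enumerate}
Take the facet $e_0\cup e_1$ and, for $2\leq i\leq m$, a fan with ends $e_{i-1}$ and $e_i$. If all the inner vertices are distinct and lie in no $e_i$ then the result is a closed strip.
\end{lemma}

\begin{proof} A face with an inner vertex occurs only in consecutive terms of one fan. Let $Q$ be a face with no inner vertex. If $Q$ lies in no $e_i$ then it occurs only in the facet $e_0\cup e_1$. Otherwise let $e_a,\dots,e_b$ be its arc. If both ends of a fan contain $Q$ then so do all the terms between them. If only one end does then $Q$ occurs just in that end and in the facet next to it. If neither end does then $Q$ is not a face of the fan. Together with the second assumption this shows that $Q$ occurs exactly in the terms from the facet before $e_a$ to the facet after $e_b$.
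\end{proof}

\noindent{\it Proof of Theorem \ref{mader} for $d=3,4$.}~~Let $\tau=\{v_0,\dots,v_d\}$ and $P_i=\tau-v_i-v_{i+1}$, where indices are taken modulo $d+1$. For $d=3$ the sets $P_i$ are the edges of a $4$-cycle. For $d=4$ they are the triples of consecutive vertices of a $5$-cycle, that is, the triangles of the five-vertex M\"obius strip. In both cases
\begin{equation}\label{arc}
\text{for every non-empty set, the $P_i$ which contain it form a proper arc.}
\end{equation}
(As before, the arc may be empty.) Take new vertices $w_0,\dots,w_d,w^*$ and let
$$\sigma_i=\tau-v_i+w_i~~~(0\leq i\leq d),~~~~~\sigma^*=P_0+w_0+w^*,~~~~~f=\sigma^*-v_d.$$
The facets $\sigma^*,\sigma_0,\tau,\sigma_1,\dots,\sigma_d$, in this order, form a $d$-tree $T$. For $w\in\{w_0,w^*\}$ consider the cyclic sequence
\begin{equation}\label{seq}
f,~~P_0+w,~~P_0+w_1,~~P_1+w_1,~~P_1+w_2,~~\dots,~~P_d+w_d,~~P_d+w_0.
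\end{equation}
The union of its first two members is $\sigma^*$. Every other consecutive pair is the pair of ends of a request in $T$, as the following list shows.
\begin{itemize}
\item The union of $P_{i-1}+w_i$ and $P_i+w_i$ is the facet $\sigma_i$.
\item The link of $P_i$ contains the path $w_i,v_{i+1},v_i,w_{i+1}$. For $i=0$ it also contains the edge $w^*w_0$.
\item The sets $P_d+w_0$ and $f$ meet in the hinge $(P_d\cap P_0)+w_0$. Its link contains the path $v_1,v_d,w^*$.
\end{itemize}

We check that (\ref{seq}) satisfies the assumptions of Lemma \ref{join}. Each of $w^*,w_1,\dots,w_d$ occurs in one member or in two consecutive members. The vertex $w_0$ occurs only in $P_d+w_0$, $f$ and possibly $P_0+w$, and the intersection of the first and the third of these lies in $f$. This gives the first assumption for sets which are not contained in $\tau$. The members of (\ref{seq}) meet $\tau$ in $P_d\cap P_0,P_0,P_0,P_1,P_1,\dots,P_d,P_d$, so for subsets of $\tau$ it follows from (\ref{arc}). A subset of $\sigma^*$ which lies neither in $f$ nor in $P_0+w$ contains $v_d$ and the element of $\{w_0,w^*\}-w$. No member of (\ref{seq}) contains both of these vertices. This gives the second assumption.

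Now attach $\beta$ copies of $T$ to $B$ by identifying the ridge $\sigma^*-v_2$ of the $t$-th copy with $s_t$. All other vertices of the copies are new. The result is a $d$-tree with at most $k=(2d+4)\beta$ vertices. Let $H'$ be given by Lemma \ref{fan}, embed the $d$-tree in $H'$ and let $W$ be its vertex set. For each copy of $T$ we make the above requests for both values of $w$. There are $(2d+3)\beta\leq k$ requests in all, and we serve them by Lemma \ref{fan}.

By Lemma \ref{join} each copy of $T$ yields two closed strips in $H$. Both have $s_t$ as a boundary ridge, since $\sigma^*-v_2$ is neither $f$ nor $P_0+w$. By Lemma \ref{switch}, applied to the facet $\sigma^*$, exactly one of the two is orientable. Let $K_t$ be the orientable one if $M$ is orientable and the other one if it is not. Lemma \ref{glue} gives a copy of $M$ with $O(\beta\ln n)$ facets. \hfill$\square$

\medskip

Property (\ref{arc}) fails for $d\geq 5$, as the set $\{v_0,v_3\}$ shows. In these dimensions we put new fans along earlier ones. Their number then grows with $n$, and this is the source of the logarithms in Theorem \ref{alld}.

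\begin{lemma}[Removing a vertex]\label{push} Let $K\subseteq H'$ be an open strip and let $z$ be a vertex of $K$ which lies in neither end. Then there are at most $|K|$ requests in $H'$ with the following property. If they are served by fans whose inner vertices are distinct and not in $K$, then these fans and the facets of $K$ that avoid $z$ form an open strip $K'$ with the same ends. The vertex $z$ is not in $K'$, and every face of $K'$ with no new vertex is a face of $K$.
\end{lemma}

\begin{proof} Let $e_a,\dots,e_b$ be the $e_i$ which contain $z$. Put $g_i=\tau_i-z$ for $a\leq i\leq b+1$, so that $g_a=e_{a-1}$ and $g_{b+1}=e_{b+1}$. For $a\leq i\leq b$ we can write $g_i=P+u$ and $g_{i+1}=P+v$ with $P=e_i-z$. The link of $P$ contains the path $u,z,v$, and so $(P,u,v)$ is a request. The vertex $v$ is the one which first appears in $\tau_{i+1}$. Hence in the sequence
$$e_0,\dots,e_{a-1}=g_a,~g_{a+1},\dots,g_{b+1}=e_{b+1},\dots,e_m$$
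each member differs from the previous one by a vertex which has not occurred before. This remains true when the fans are inserted between the $g_i$. Finally, a face of a fan with no new vertex lies in some $g_i\subset\tau_i$.
\end{proof}

\noindent{\it Proof of Theorem \ref{alld}.}~~The lower bound is given by all the facets through one vertex, as in Theorem \ref{surf}. For the upper bound we may assume by Theorem \ref{mader} that $d\geq 5$. Let $\beta$ be the genus of $M$ and let $k=\lceil c(\ln n)^{d-1}\rceil$, where $c=c(d,\beta)$ is large enough. Suppose that $|H|\geq 2^dAk\binom nd$. Applying Lemma \ref{fan} $d$ times we obtain
$$H=H_0\supseteq H_1\supseteq\dots\supseteq H_d$$
such that requests in $H_i$ can be served in $H_{i-1}$, and $|H_d|\geq k\,r(H_d)$.

Let $T$ be the open strip on the vertices $v_1,\dots,v_{3d}$ with facets $\tau_i=\{v_i,\dots,v_{i+d}\}$ $(1\leq i\leq 2d)$. Its ends are $f=\{v_1,\dots,v_d\}$ and $f'=\{v_{2d+1},\dots,v_{3d}\}$. No facet meets both of them. Attach $\beta$ copies of $T$ to $B$ by identifying the ridge $\tau_1-v_3$ of the $t$-th copy with $s_t$, and embed the resulting $d$-tree in $H_d$. The following steps are made in all the copies at once. In each use of Lemma \ref{fan}, $W$ is the set of all vertices used so far.

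Let $P=\{v_3,\dots,v_{d+1}\}$. Its link in $T$ contains the path $v_1,v_2,v_{d+2}$. For $i=1,2$ we first take a fan from $v_i$ to $v_{d+2}$ around $P$. Together with $\tau_1$ and $\tau_3,\dots,\tau_{2d}$ it forms an open strip $T_i$ with ends $f$ and $f'$.

Then we start again from $T$ and remove $v_{d+1},\dots,v_{2d}$ by Lemma \ref{push}, in $d$ rounds. Round $h$ turns a strip in $H_{d-h+1}$ into a strip in $H_{d-h}$. Each round multiplies the number of facets by $O(\ln n)$. So in round $h$ both $|W|$ and the number of requests are $O((\ln n)^{h-1})$, which is at most $k$ if $c$ is large enough. We end with an open strip $T'$ in $H$ whose ends are $f$ and $f'$.

The common vertices of $T'$ and $T_i$ are those of $f\cup f'$. A face of $T'$ on these vertices is a face of $T$, and so it lies in $f$ or in $f'$. Thus $T_1\cup T'$ and $T_2\cup T'$ are closed strips, and $\tau_1-v_3$ is a boundary ridge of both. By Lemma \ref{switch} exactly one of them is orientable. Choosing the appropriate one in each copy and applying Lemma \ref{glue} gives a copy of $M$. \hfill$\square$

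\section{Links of Large Girth}

To prove Theorem \ref{conv} we use complexes in which no link of a hinge has a short cycle. A manifold in such a complex is either a handlebody or has very negative Euler characteristic.

\begin{lemma}\label{girth} Let $g\geq 6d$ and let $K$ be a triangulated PL $d$-manifold in which no link of a hinge contains a cycle of length at most $g$. Then $K$ is a handlebody or $\chi(K)\leq-g/6$.
\end{lemma}

\begin{proof} Suppose that $K$ has an interior face with fewer than $d-1$ vertices. It is contained in an interior face $Q$ with exactly $d-2$ vertices. The link of $Q$ is a triangulated $2$-sphere, and so it has a vertex $v$ of degree at most $5$. Then the link of the hinge $Q+v$ is a cycle of length at most $5$, a contradiction.

Hence the dual complex $S(K)$ of Section \ref{strips} consists only of vertices, edges and polygons. Every polygon has more than $g$ edges and every edge lies in at most $d$ polygons. As long as some edge lies in exactly one polygon, we remove the edge and the polygon. These are collapses, so the resulting complex $S_0$ is connected and $\chi(S_0)=\chi(K)$. If no polygon is left then $S_0$ is a graph and $K$ is a handlebody.

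Otherwise let $S_1$ be the union of the remaining polygons, and suppose that it has $V$ vertices, $E$ edges and $F$ polygons. Then $E>g$ and $F\leq dE/g\leq E/6$. Every edge of $S_1$ lies in at least two polygons. Two edges at a common vertex lie together in at most one polygon, because two ridges of a facet share only one hinge. So all degrees in $S_1$ are at least $3$ and $V\leq 2E/3$. We obtain that
$$\chi(S_1)=V-E+F\leq-E/6\leq-g/6.$$
The complex $S_0$ is obtained from $S_1$ by adding vertices and edges. Since $S_0$ is connected, at least as many edges are added as vertices. Thus $\chi(K)=\chi(S_0)\leq\chi(S_1)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{conv}.}~~Choose each $(d+1)$-element subset of an $n$-element set independently with probability $p=n^{1/g-1}$. The expected number of facets is $\Omega(n^{d+1/g})$. The expected total number of cycles of length at most $g$ in the links of hinges is at most
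$$n^{d-1}\sum_{\ell=3}^g(np)^\ell\leq gn^d.$$
Deleting one facet from each such cycle, we get a complex with $\Omega(n^{d+1/g})$ facets and no such cycle. Since $M$ is not a handlebody and $\chi(M)>-g/6$, Lemma \ref{girth} shows that this complex contains no copy of $M$. \hfill$\square$

\end{document}
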